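# Global probabilistically strong solutions with prescribed energy for the 3D Navier–Stokes equations with Lipschitz multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D Navier–Stokes equations on the torus with Itô noise $G(u)\,dW$, where $G$ is any Lipschitz map from $L^2$ to the Hilbert–Schmidt operators into $H^{-\sigma}$, $\sigma<1$. For every $L^2$ datum we construct a continuum of global, probabilistically strong weak solutions in $C([0,\infty);L^2)$. For linear noise, and for Lipschitz Nemytskii noise vanishing at zero, every positive Hölder function is the pathwise energy of a solution for all time, with probability arbitrarily close to one. For linear noise, probability one is impossible. The proofs rest on a convex integration scheme whose output is a non-anticipating Lipschitz function of the forcing.

## 1. Introduction

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. Let $H$ be the space of divergence-free, mean-zero $L^2$ fields, and let $\mathbb P$ be the orthogonal projection onto $H$. We write $\|\cdot\|_r$ for the $L^r$ norm. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, on a given stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbf P)$ satisfying the usual conditions.

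Fix $\sigma\in(0,1)$, and let $\mathcal L$ be the space of Hilbert–Schmidt operators from $U$ to the divergence-free, mean-zero fields in $H^{-\sigma}$. For $G:H\to\mathcal L$ consider
$$du=\big(\Delta u-\mathbb P\operatorname{div}(u\otimes u)\big)\,dt+G(u)\,dW.\tag{1.1}$$
A *solution* is an adapted process with continuous paths in $H$ that satisfies the time-integrated form of (1.1) against every smooth $\varphi\in H$. The filtration may be the one generated by $W$ and $u(0)$, so solutions are probabilistically strong.

### Known results

- Berkemeier [1] treats $G(u)=u$. Given a $C^1$ energy $e$ with $\inf e>4$, she constructs a solution in $C_tH^\gamma$ with $\|u(t)\|_2^2=e(t)$ up to a bounded stopping time. The initial value is produced by the construction. Energies that agree on $[0,t]$ give solutions that agree there.
- Hofmanová, Zhu and Zhu [11] prove an analogous result for additive noise. They also construct global probabilistically strong solutions for every $L^2$ datum, for additive trace-class noise and, by their Remark 1.6, for $G(u)=u$. Continuity in $L^2$ is not obtained for these solutions. Pappalettera [12] treats the Cauchy problem with transport noise.
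- Cheskidov, Zeng and Zhang [5] obtain solutions in $C([0,\infty);L^2)$ for every datum, for additive trace-class noise. They also realize mean energies $\mathbf E\|u(t)\|_2^2$ selected by their construction.
- For nonlinear noise, [10] treats a finite-dimensional $W$ with coefficients that are $C_b^3$ functions of finitely many averages $\int u\cdot\varphi_i$. The solution is strong up to a stopping time, and its initial value is not prescribed.
- For general multiplicative noise, compactness gives martingale solutions [8]. Gess and Lasarzik [9] obtain probabilistically strong measure-valued solutions for additive and transport noise.

To my knowledge, global probabilistically strong solutions were not known for general Lipschitz noise, or even for $g(u(x))\,dB$ with a general Lipschitz function $g$.

### New results

We use two hypotheses.

**(L)** $G:H\to\mathcal L$ is Lipschitz, with constant $L_G$.

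**(W)** $G(w_n)\to G(0)$ whenever $(w_n)$ is bounded in $H$ and $\|w_n\|_1\to0$.

Both hold for the Nemytskii noise $\sum_k\mathbb P[g_k(x,u(x))]\,dB_k$, provided
$$\sum_k\|g_k(\cdot,0)\|_2^2<\infty,\qquad \sum_k|g_k(x,a)-g_k(x,a')|^2\le C|a-a'|^2 .$$
Indeed, take $r<2$ with $L^r\subset H^{-\sigma}$. Minkowski's inequality gives $\|G(u)-G(u')\|_{\mathcal L}\le C\|u-u'\|_r$. This class includes additive trace-class noise and $G(u)=u$.

**Theorem 1 (Cauchy problem).** Assume (L). There is $\gamma=\gamma(\sigma)>0$ with the following property. For every $\mathcal F_0$-measurable $u_0:\Omega\to H$, equation (1.1) has a continuum of global solutions with $u(0)=u_0$ and mutually singular laws. Each has paths in $C([0,\infty);H)\cap C((0,\infty);H^\gamma)$ and satisfies
$$\mathbf E\Big[\sup_{t\le T}\|u(t)\|_2^r\,\Big|\,\mathcal F_0\Big]\le C_{r,T,G}(1+\|u_0\|_2)^r\qquad(1\le r<\infty,\ T<\infty).$$
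If $u_0\in H^\beta$ a.s. with $\beta>0$, the paths lie in $C([0,\infty);H^{\gamma'})$ for some $\gamma'=\gamma'(\sigma,\beta)>0$.

**Theorem 2 (prescribed energy).** Assume (L) and (W), and let $\alpha,\varepsilon\in(0,1)$.

**(a)** Suppose $G(0)=0$, and let $e\in C^\alpha_{\rm loc}([0,\infty))$ be positive. There are a stopping time $\tau>0$ and a global solution $u\in C([0,\infty);H^\gamma)$, with $\gamma=\gamma(\alpha,\sigma)>0$ and $u(0)$ deterministic, such that
$$\|u(t)\|_2^2=e(t)\quad\text{for } t\le\tau,\qquad \mathbf P(\tau=\infty)\ge1-\varepsilon .$$
For each $T$, the quantity $\sup_{t\le T\wedge\tau}\|u(t)\|_{H^\gamma}$ has a deterministic bound.

Moreover, let $\mathcal E$ be a set of such energies for which $e$ and $1/e$ are uniformly bounded in each $C^\alpha([0,T])$. The solutions can be chosen so that, for $e,e'\in\mathcal E$ with $e=e'$ on $[0,t]$, we have $\tau\wedge t=\tau'\wedge t$ and $u=u'$ on $[0,\tau\wedge t]$.

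**(b)** Suppose $G(0)=0$. For every $u_0\in H$, every $t_0>0$ and every $e$ as in (a), there is a global solution with $u(0)=u_0$ and
$$\mathbf P\big(\|u(t)\|_2^2=e(t)\text{ for all }t\ge t_0\big)\ge1-\varepsilon .$$

**(c)** Let $G(0)$ be arbitrary. For every $u_0\in H$ there is a continuous function $e_*$ on $[0,\infty)$, with $e_*(0)=\|u_0\|_2^2$, that has the following property. For every $e\in C([0,\infty))\cap C^\alpha_{\rm loc}((0,\infty))$ with $e\ge e_*$ and $e(0)=e_*(0)$, there is a global solution with $u(0)=u_0$ and
$$\mathbf P\big(\|u(t)\|_2^2=e(t)\text{ for all }t\ge 0\big)\ge1-\varepsilon .$$

Part (a) gives all the conclusions of [1] with a different stopping time, which is now infinite with high probability. It also removes the lower bound $4$, the differentiability of $e$, and the linearity of the noise. Apart from the bound on $\mathbf P(\tau=\infty)$, its proof uses only (L). Two features of (a) cannot be improved.

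**Proposition 3 (sharpness).**

(i) Let $U=\mathbb R$ and $G(u)=u$. If a solution satisfies $\sup_{t\le T}\|u(t)\|_2\le K$ a.s. for some constants $K,T>0$, then $u(0)=0$ a.s. Thus $\varepsilon=0$ is impossible in Theorem 2(a), even on a finite time interval.

(ii) Under (L), the energy of a solution with paths in $C([0,T];H^\gamma)$, $\gamma>0$, is a.s. Hölder continuous on $[0,T]$.

We do not claim that our solutions are Leray–Hopf solutions. Transport noise, which corresponds to $\sigma=1$, is not covered.

### Method

Convex integration produces $u$ as a function $\Phi(z)$ of the stochastic convolution $z$. With multiplicative noise one must then solve
$$z(t)=\int_0^t\mathrm e^{(t-r)\Delta}G(\Phi(z)(r))\,dW_r .$$
This is routine if $\Phi$ is non-anticipating and Lipschitz. The obstacle is that the amplitudes are square roots of a stress controlled only in $L^1$, and the square root is only $\frac12$-Hölder from $L^1$ to $L^2$. We therefore measure the dependence of the stress on $z$ by a Hellinger-type quantity, and show that this quantity can be propagated through the iteration.

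Several ingredients are borrowed. Intermittent jets and the temporal corrector come from [2, 3]. One-sided mollification and gluing at stopping times come from [10, 11]. Switching the perturbations on away from $t=0$ follows [4, 11]. The use of a time-dependent smoothing to make the stress vanish at $t=0$ is inspired by [5].

## 2. Families and small stresses

Write $\langle f\rangle=\int_{\mathbb T^3}f$ and $(\operatorname{div}A)_k=\sum_l\partial_lA_{kl}$. Let $\mathcal R$ be the antidivergence of [7]. It is a Fourier multiplier of order $-1$ whose values are symmetric, mean-zero tensors, and $\operatorname{div}\mathcal Rf=f-\langle f\rangle$. The operators $\mathbb P$, $\mathcal R$ and $\mathcal R\operatorname{div}$ are bounded on $L^r$ for $1<r<\infty$.

Let $\xi_1,\dots,\xi_6$ be the unit vectors $(\mathbf e_k\pm\mathbf e_l)/\sqrt2$, $k<l$. The tensors $\xi_i\otimes\xi_i$ form a basis of the symmetric matrices, and their sum is $2\,\mathrm{Id}$. For symmetric $R$ write $R=\sum_iR_i\,\xi_i\otimes\xi_i$ and $|R|=\max_i|R_i|$. Then $\operatorname{tr}R=\sum_iR_i$.

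Fix $0<\alpha\le1/8$. Let $\mathcal P$ be a set with pseudometrics $d_t$, $t>0$, that are nondecreasing in $t$. A *family* is a collection $f=(f^p)_{p\in\mathcal P}$ of functions of $(t,x)$. We write $\mathrm Df=f^p-f^{p'}$ and $d_t=d_t(p,p')$. All estimates are required for all $p,p'$. We use two norms on families.

- For a Banach space $Y$ of functions of $x$, $[f(t)]_Y$ is the least $K$ such that $\|f^p(t)\|_Y\le K$ and $\|\mathrm Df(t)\|_Y\le Kd_t$.
- For an interval $I$, $[f]_I$ is the least $K$ such that, for all $t\in I$, the norms of $f^p$ and $\mathrm Df$ in $C^\alpha(I\cap(0,t];H^\alpha)$ are at most $K$ and $Kd_t$, respectively.

Linear and bilinear estimates carry over to these norms.

Let $f_\ell$ denote convolution with a standard nonnegative space-time mollifier of scale $\ell$, supported in $(0,\ell)\times B_\ell(0)$. Thus $f_\ell(t)$ depends only on times in $[t-\ell,t]$.

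**Definition.** A family $R$ of symmetric tensors is *$\epsilon$-small on $I$* if there is a family of measurable majorants $\rho^p\ge|R^p|$ such that, for $t\in I$,
$$\langle\rho^p\rangle\le\epsilon,\qquad\Big\langle\frac{|\mathrm DR|^2+|\mathrm D\rho|^2}{\rho^p+\rho^{p'}}\Big\rangle\le\epsilon\,d_t^2\qquad(0/0:=0).$$
It is *$K$-regular on $I$* if it is a finite sum $\sum_kf_kg_k$ of products of scalar and symmetric tensor families with $\sum_k[f_k]_I[g_k]_I\le K$.

By Cauchy–Schwarz, $\epsilon$-smallness implies that $[R(t)]_{L^1}$ and $[\rho(t)]_{L^1}$ are at most $2\epsilon$. We also use Cauchy–Schwarz in the form
$$\frac{|\int a\,d\nu|^2}{\int c\,d\nu}\le\int\frac{|a|^2}{c}\,d\nu\qquad(c\ge0).\tag{2.1}$$

**Lemma 4.** Let $\mathsf B$ be a fixed bilinear map with values in the symmetric matrices. The bounds below are assumed for all $t$ in the interval considered.

1. Smallness constants add under sums and are preserved under averages with jointly measurable majorants. Multiplication by a $p$-independent function of time bounded by $K$ multiplies the constant by $K$.
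2. If $[f(t)]_{L^2}\le K_1$ and $[g(t)]_{L^2}\le K_2$, then $\mathsf B(f,g)$ is $CK_1K_2$-small.
3. If $R$ is $K$-regular on $I$, then $R_\ell-R$ is $C\ell^\alpha K$-small on $\{t:[t-\ell,t]\subset I\}$.
4. Let $1<r\le2$. Let $T(t):C^2\to L^r$ be linear, independent of $p$, and of norm at most $K_1$. Assume it maps trigonometric polynomials to continuous functions of $(t,x)$. If $[\phi(t)]_{C^6}\le K_2$ and $[g(t)]_{L^{r'}}\le K_3$, then $\mathsf B(T\phi,g)$ is $CK_1K_2K_3$-small.

*Proof.* (1) Add, average or rescale the majorants, and use (2.1).

(2) By scaling, assume $K_1=K_2=1$. Take $\rho=C(|f|^2+|g|^2)$. Then, pointwise,
$$|\mathrm D\mathsf B(f,g)|+|\mathrm D\rho|\le C(\rho^p+\rho^{p'})^{1/2}(|\mathrm Df|+|\mathrm Dg|).$$

(3) Let $f^y=f(\cdot-y)$, with $y$ in the support of the mollifier. Then $[(f^y-f)(t)]_{L^2}\le C\ell^\alpha[f]_I$. Apply (2) to
$$f^yg^y-fg=(f^y-f)g^y+f(g^y-g)$$
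and average in $y$.

(4) Assume $K_1=K_2=K_3=1$, and set
$$h=1+\sum_{k\in\mathbb Z^3}(1+|k|)^{-6}\,\big|T(t)\mathrm e^{2\pi ik\cdot x}\big| .$$
This function is independent of $p$, and $\|h\|_r\le C$ because $\sum_k(1+|k|)^{-4}<\infty$. Fourier expansion gives $|T\phi|\le Ch$ and $|T\,\mathrm D\phi|\le Ch\,d_t$. Hence $[h^{r/2-1}T\phi]_{L^2}\le C$. Hölder's inequality gives $[h^{1-r/2}g]_{L^2}\le C$. Apply (2) to these two factors. ∎

## 3. Lipschitz convex integration

Put $I_n=[1/n,n]$ for $n\ge2$.

**Theorem 5.** Let $\mathsf Q$ be a homogeneous quadratic map from a Euclidean space to the symmetric matrices. There are $C_*=C_*(\mathsf Q)$, $C=C(\alpha,\mathsf Q)$ and $\gamma=\gamma(\alpha)\in(0,\alpha)$ with the following property.

Let $s,\eta$ be positive continuous functions on $(0,\infty)$. Let $\bar u,f,g$ be families, where $\bar u$ is $H$-valued, $f$ takes values in the domain of $\mathsf Q$, and $g$ is scalar and independent of $x$. Assume that, for some nondecreasing sequence $\Lambda_n\ge n$,
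$$[\bar u]_{I_n}+[f]_{I_n}+[g]_{I_n}+\sup_{I_n}\big(s^{-1}+\eta^{-1}\big)\le\Lambda_n,\qquad g\ge C_*\|f\|_2^2+s.\tag{3.1}$$
Then there is a family $w$, bounded in each $C(I_n;H\cap H^\gamma)$ uniformly in $p$, such that $u=\bar u+w$ satisfies, for $t>0$,
$$\partial_tw-\Delta w+\mathbb P\operatorname{div}\big(u\otimes u-\bar u\otimes\bar u-\mathsf Q(f)\big)=0,\tag{3.2}$$
$$\|u\|_2^2=\|\bar u\|_2^2+g,\qquad\|w\|_2^2\le Cg,\qquad\|w\|_1\le\eta,\tag{3.3}$$
$$\|\mathrm Dw(t)\|_2\le C\,\Gamma(t),\qquad \Gamma(t):=d_t+\sup_{t/2\le r\le t}\Big(\|\mathrm Df(r)\|_2+\frac{|\mathrm Dg(r)|}{s(r)^{1/2}}\Big).\tag{3.4}$$
Suppose in addition that $\Lambda_n=O(n^k)$ and $g^p(t)=O(t^\nu)$ as $t\to0$, where $k\ge1$ and $0<\nu\le1$. Then $w^p\in C([0,\infty);H^{\gamma'})$ for some $\gamma'=\gamma'(\alpha,k,\nu)>0$.

### 3.1 Jets

Choose points $x_i$ so that the six closed lines $x_i+\mathbb R\xi_i$ in $\mathbb T^3$ are disjoint. This holds for almost every choice. We drop the index $i$ in this subsection.

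Complete $\xi$ to an orthonormal frame $(\xi,\xi',\xi'')$, and set $\Xi=\xi\otimes\xi'-\xi'\otimes\xi$. Fix $\varphi\in C_c^\infty(B_1(0))$ with $\int_{\mathbb R^3}(\partial_2\varphi)^2=1$. For a large integer $\lambda$, let $\mu=\lambda^9$ and
$$F(t,x)=\lambda\sum_{n\in\mathbb Z^3}\varphi\big(\lambda^4\xi\cdot y_n,\ \lambda^6\xi'\cdot y_n,\ \lambda^6\xi''\cdot y_n\big),\qquad y_n=\lambda(x-\mu t\xi)-x_i-n .$$
Put $j=\partial_{\xi'}F$. These functions have the following properties.

- They are $\lambda^{-1}$-periodic in $x$. Their supports have measure $O(\lambda^{-16})$ and are disjoint for different $i$.
- $\langle j^2\rangle=1$ and $\partial_tj=-\mu\,\partial_\xi j$.
- $|F|\le C\lambda$. A derivative $\partial_\xi$ costs $\lambda^5$, any other spatial derivative costs at most $\lambda^7$, and $\partial_t$ costs $\lambda^{14}$.

For a scalar function $\phi$ define
$$\mathsf A\phi=\operatorname{div}(\phi F\,\Xi)=\xi\,\partial_{\xi'}(\phi F)-\xi'\,\partial_\xi(\phi F),\qquad\mathsf T\phi=\mu^{-1}\mathbb P(\phi j^2\xi).$$
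Both fields belong to $H$.

**Lemma 6.** Let $\|\phi\|_{C^2}\le1$ and $1<r\le2$. Then
$$\|\phi j\|_r+\|\mathsf A\phi\|_r+\|\mathsf T\phi\|_r\le C_r\lambda^{8-16/r},\qquad\|\mathsf A\phi-\phi j\xi\|_2+\|\mathsf T\phi\|_2\le C\lambda^{-1}.\tag{3.5}$$
Each of the following has $L^{32/31}$ norm at most $C\lambda^{-1/2}$:
$$\begin{gathered}\nabla\mathsf A\phi,\quad\nabla\mathsf T\phi,\quad\mathcal R\mathsf A\phi,\quad\mathcal R\operatorname{div}(\phi\,\partial_tF\,\Xi),\quad\mu^{-1}\mathcal R(\phi j^2\xi),\\ \mathcal R\big((j^2-1)\,\partial_\xi\phi\;\xi\big),\quad\langle(j^2-1)\phi\rangle.\end{gathered}\tag{3.6}$$
Finally, for every $\phi\in C^2$,
$$\|\mathsf A\phi\|_2\le\|\phi\|_2+C\lambda^{-1/4}\|\phi\|_{C^2}.\tag{3.7}$$

*Proof.* A function supported in $\operatorname{supp}F$ and bounded by $\lambda^a$ has $L^r$ norm $O(\lambda^{a-16/r})$. We have
$$|j|+|\mathsf A\phi|\le C\lambda^8,\qquad|\mathsf A\phi-\phi j\xi|\le C\lambda^6,\qquad\mu^{-1}j^2\le C\lambda^7.$$
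This proves (3.5).

The first five terms in (3.6) are $L^r$-bounded operators applied to such functions with $a\le15$. For $r=32/31$ we have $15-16/r=-1/2$.

For the last two terms, write $j^2-1=\operatorname{div}V$ with $V=\nabla\Delta^{-1}(j^2-1)$. Periodicity gives $\|V\|_r\le C\lambda^{-1}\|j^2-1\|_r\le C\lambda^{-1/2}$. With $\psi=\partial_\xi\phi$, now use
$$(j^2-1)\psi\,\xi=\operatorname{div}(\psi\,\xi\otimes V)-(V\cdot\nabla\psi)\,\xi,\qquad\langle(j^2-1)\phi\rangle=-\langle V\cdot\nabla\phi\rangle .$$
Applying the last bound to $\phi^2$ and using (3.5) gives (3.7). ∎

### 3.2 Proof of Theorem 5

After multiplying $f$ by a constant, we may assume $|\mathsf Q(a)|\le|a|^2$. We then take $C_*=24$. Set
$$\theta=\tfrac16\big(g-\langle\operatorname{tr}\mathsf Q(f)\rangle\big),\qquad S=\mathsf Q(f)+2\theta\,\mathrm{Id}.$$
Then $\langle\operatorname{tr}S\rangle=g$, $S_i=\mathsf Q(f)_i+\theta$, and $\theta\ge3\|f\|_2^2+s/6$. The family $S$ is $C\Lambda_n^2$-regular on $I_n$.

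Let $k_0\ge20$ be the absolute constant fixed in Step 3. Put $b=500k_0/\alpha^2$ and $\delta_{q+1}=\delta_q^{\,b}$. We take $\delta_0\le1/\Lambda_2$ small enough to absorb constants depending on $\alpha$ and $\mathsf Q$.

**Step 1: time cutoffs.** Let $n_q$ be the largest $n$ with $\Lambda_n\le1/\delta_q$. Then $n_q\to\infty$. Set
$$J_q=[1/n_q+\delta_q,\ n_q-\delta_q],\qquad J_q^-=[1/n_q+2\delta_q,\ n_q-2\delta_q],$$
so that $J_q\subset J_{q+1}^-$.

Choose smooth functions $\psi_q$, supported in $J_q$, with $0\le\psi_q\le\arccos\delta_q$. We require $\psi_q=\arccos\delta_q$ on $J_q^-$ and $|\psi_q^{(l)}|\le C\delta_q^{-l}$ for $l\le2$. Define
$$\chi_q=\sin\psi_q\prod_{l<q}\cos\psi_l,\qquad\zeta_q=\sum_{l<q}\chi_l^2=1-\prod_{l<q}\cos^2\psi_l .$$
Then $|\chi_q^{(l)}|\le C\delta_q^{-l}$ for $l\le2$, and $\zeta_q\to1$ locally uniformly. Also
$$\chi_{q+1}\le\delta_q\ \text{ on }J_q^-,\qquad\sum_q\chi_q\le3.\tag{3.8}$$
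For the second bound, let $q_0$ be the first index with $\psi_{q_0}(t)\ne0$. Then $t\in J_q^-$ for all $q>q_0$, so the first bound controls all but two of the nonzero terms.

On $J_q$, the function $\chi_{q+1}$ coincides with
$$\beta_q:=(1-\delta_{q+1}^2)^{1/2}\prod_{l\le q}\cos\psi_l .$$
On all of $(0,\infty)$ we have $\beta_q\ge\delta_q^2/2$ and $|\beta_q'|\le C\delta_q^{-1}$.

**Step 2: induction hypothesis.** We construct a smooth $H$-valued family $v_q$ and a tensor family $R_q$ on $(0,\infty)$. Put $u_q=\bar u+v_q$ and
$$\Sigma_q=u_q\otimes u_q-\bar u\otimes\bar u-\zeta_qS-\chi_q^2R_q .$$
We require:

- **(I1)** $\partial_tv_q-\Delta v_q+\mathbb P\operatorname{div}\Sigma_q=0$ and $\langle\operatorname{tr}\Sigma_q\rangle=0$.
- **(I2)** $R_q$ is $\delta_q^2$-small.
- **(I3)** $R_q$ is $\delta_{q+1}^{-1}$-regular, and $[v_q]_{(0,\infty)}\le\delta_{q+1}^{-1}$.

These hold for $v_0=0$ and $R_0=0$. Assume them at level $q$, and set
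$$\ell=\delta_{q+1}^{4/\alpha},\qquad N=\ell^{-k_0},\qquad\lambda=\lceil N^{1/\alpha}\rceil .$$
For $t\in J_q$ we have $[t-\ell,t]\subset I_{n_q}\cap[t/2,t]$.

**Step 3: amplitudes.** Let $\rho$ be the majorant in (I2). Set
$$\pi=|f|^2+\rho,\qquad B_i=(S-R_q)_i+2\big(\pi-\langle\pi\rangle\big),\qquad a_i=\chi_q\sqrt{(B_i)_\ell}\,,$$
with $a_i=0$ outside $J_q$. On $I_{n_q}$ we have $s\ge\delta_q$, and therefore
$$B_i\ge\pi+\theta-2\|f\|_2^2-2\delta_q^2\ge\pi+\|f\|_2^2+s/12.\tag{3.9}$$
So the $a_i$ are well defined and smooth, and
$$A:=\sum_ia_i^2\,\xi_i\otimes\xi_i=\chi_q^2\Big((S-R_q)_\ell+4(\pi-\langle\pi\rangle)_\ell\,\mathrm{Id}\Big).\tag{3.10}$$

On $I_{n_q}$ we have $[B_i(t)]_{L^1}\le C\delta_q^{-2}$. Hence, on $J_q$, all space-time derivatives of $(B_i)_\ell$ of order at most $8$ have $[\cdot]_{L^\infty}\le\ell^{-12}$. Also $(B_i)_\ell\ge\ell$ there. The chain rule and the mean value theorem give an absolute $k_0$ such that
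$$[\partial_t^la_i(t)]_{C^6}+[\partial_t^l(a_i^2)(t)]_{C^6}\le\ell^{-k_0}=N\qquad(l\le2).\tag{3.11}$$

We also need two sharper bounds:
$$\sum_i\|a_i\|_2^2\le2\chi_q^2\,g,\qquad\|\mathrm Da_i\|_2\le C\chi_q\Gamma.\tag{3.12}$$
By (3.10), the sum is at most $\chi_q^2(g+\ell^\alpha\delta_q^{-1}+6\delta_q^2)$. Since $g\ge\delta_q$ on $J_q$, the first bound follows.

For the second bound, write
$$\mathrm DB_i=\mathrm D\big(\mathsf Q(f)_i+2|f|^2\big)+\mathrm D\big(2\rho-(R_q)_i\big)+\mathrm D\big(\theta-2\langle\pi\rangle\big).$$
The first term is at most $C(|f^p|+|f^{p'}|)|\mathrm Df|$. The second is controlled by (I2). The third is constant in $x$ and is at most
$$C\Big(|\mathrm Dg|+(\|f^p\|_2+\|f^{p'}\|_2)\|\mathrm Df\|_2+\delta_q^2d_t\Big).$$
Using (3.9) in the denominator, we obtain on $I_{n_q}$
$$\Big\langle\frac{|\mathrm DB_i|^2}{B_i^p+B_i^{p'}}\Big\rangle\le C\Big(\|\mathrm Df\|_2^2+\frac{|\mathrm Dg|^2}{s}+d_t^2\Big).$$
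By (2.1), the same quantity for $(B_i)_\ell$ is at most $C\Gamma^2$ on $J_q$. Since $|\sqrt x-\sqrt y|^2\le|x-y|^2/(x+y)$, this proves (3.12).

**Step 4: the perturbation and the new stress.** Define
$$w_q=\sum_i\big(\mathsf A_ia_i+\mathsf T_i(a_i^2)\big),\qquad\tilde w=\sum_ia_ij_i\xi_i,\qquad v_{q+1}=v_q+w_q .$$
The supports of the $j_i$ are disjoint, and $\partial_{\xi_i}j_i^2=-\mu^{-1}\partial_tj_i^2$. Hence
$$\operatorname{div}(\tilde w\otimes\tilde w-A)=\sum_i\Big((j_i^2-1)\,\partial_{\xi_i}(a_i^2)+\mu^{-1}j_i^2\,\partial_t(a_i^2)-\mu^{-1}\partial_t(a_i^2j_i^2)\Big)\xi_i .$$
After applying $\mathbb P$, the last term cancels against $\partial_t\mathsf T_i(a_i^2)$. Define
$$\begin{aligned}E_1={}&\sum_i\mathcal R\Big(\partial_t(\mathsf A_ia_i)+\big((j_i^2-1)\,\partial_{\xi_i}(a_i^2)+\mu^{-1}j_i^2\,\partial_t(a_i^2)\big)\xi_i\Big)\\&-\nabla w_q-(\nabla w_q)^{\top}+\tfrac13\sum_i\langle(j_i^2-1)a_i^2\rangle\,\mathrm{Id}.\end{aligned}$$
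Then
$$\partial_tw_q-\Delta w_q+\mathbb P\operatorname{div}(\tilde w\otimes\tilde w-A-E_1)=0,\qquad\langle\operatorname{tr}(\tilde w\otimes\tilde w-A-E_1)\rangle=0.\tag{3.13}$$

Put
$$\begin{aligned}E_2&=u_q\otimes w_q+w_q\otimes u_q,\\E_3&=w_q\otimes w_q-\tilde w\otimes\tilde w,\\E_4&=\chi_q^2\big((S-R_q)_\ell-(S-R_q)\big),\end{aligned}$$
and $R_{q+1}=\beta_q^{-2}(E_1+E_2+E_3+E_4)$. All four errors vanish outside $J_q$, so $\chi_{q+1}^2R_{q+1}=\sum_lE_l$. By (3.10),
$$\Sigma_{q+1}-\Sigma_q=\tilde w\otimes\tilde w-A-E_1+4\chi_q^2(\pi-\langle\pi\rangle)_\ell\,\mathrm{Id}.$$
The last term has mean zero and is annihilated by $\mathbb P\operatorname{div}$. Thus (3.13) gives (I1) at level $q+1$.

**Step 5: smallness.** We estimate the four errors.

- Each term of $E_1$ is an operator from (3.6) applied to $a_i$, $a_i^2$, or a time derivative of one of these. By (3.11) and Lemma 4(4) with second factor $1$, the family $E_1$ is $CN\lambda^{-1/2}$-small.
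- For $E_2$, take $1/r=1/2+\alpha/3$, so that $H^\alpha\subset L^{r'}$ and $[u_q(t)]_{L^{r'}}\le C\delta_{q+1}^{-1}$ on $J_q$. By (3.5) and Lemma 4(4), $E_2$ is $CN\delta_{q+1}^{-1}\lambda^{-16\alpha/3}$-small.
- $E_3$ is the symmetric part of $(w_q-\tilde w)\otimes(w_q+\tilde w)$. By (3.5) and Lemma 4(2), it is $CN^2\lambda^{-1}$-small.
- By (I3) and Lemma 4(3), $E_4$ is $C\ell^\alpha\delta_{q+1}^{-1}$-small.

We have $\lambda^\alpha\ge N\ge\delta_{q+1}^{-4}$, $\alpha\le1/8$ and $\ell^\alpha=\delta_{q+1}^4$. So each of the four constants is at most $C\delta_{q+1}^3$. Therefore $R_{q+1}$ is $C\delta_q^{-4}\delta_{q+1}^3$-small, which gives (I2).

**Step 6: regularity.** On the jets, one time derivative and one space derivative together cost at most $\lambda^{21}$. The largest jet factor that occurs is $j_i^2=O(\lambda^{16})$, and $N\le\lambda$. It follows that $w_q$, $\tilde w$, $E_1$ and $\chi_q^2(S-R_q)_\ell$ all have $[\cdot]_{(0,\infty)}\le\lambda^{40}$.

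In $\chi_q^2(S-R_q)$, multiply each factor of the given representation by $\chi_q$. In $E_2$, multiply $u_q$ by a time cutoff that equals $1$ on $J_q$, is supported in $I_{n_q}$, and has Lipschitz constant $\delta_q^{-1}$. Finally, $\|\beta_q^{-2}\|_{C^1}\le C\delta_q^{-7}\le\lambda$.

Hence $R_{q+1}$ is $\lambda^{100}$-regular on $(0,\infty)$, and $[v_{q+1}]_{(0,\infty)}\le\lambda^{100}$. The choice of $b$ gives $\lambda^{100}\le\delta_{q+2}^{-1}$. This proves (I3) and closes the induction.

**Step 7: the limit.** On $J_q$ we have $g\ge\delta_q$ and $\eta\ge\delta_q$. Also $CN\lambda^{-1/4}\le\delta_q^2$. Thus (3.5), (3.7), (3.11) and (3.12) give, for all $t>0$,
$$\|w_q\|_2\le C(\chi_q+\delta_q)\,g^{1/2},\qquad\|\mathrm Dw_q\|_2\le C(\chi_q+\delta_q)\,\Gamma,\qquad\|w_q\|_1\le\delta_q\eta.\tag{3.14}$$

On a fixed $I_n$, (3.8) and (3.14) give $\|w_q\|_2=O(\delta_{q-1})$, uniformly in $p$. By (I3), $\|w_q\|_{H^\alpha}\le2\delta_{q-1}^{-b^3}$. Interpolation shows that $w=\sum_qw_q$ converges in $C(I_n;H^\gamma)$, uniformly in $p$, when $\gamma<\alpha/(1+b^3)$.

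Since $\|R_q\|_1\le\delta_q^2$ and $\zeta_q\to1$, passing to the limit in (I1) gives (3.2) and the energy identity. The other bounds in (3.3) and (3.4) follow by summing (3.14) and using (3.8).

For the last assertion, $\Lambda_n=O(n^k)$ implies $1/n_q=O(\delta_q^{1/k})$. If $t\le1$, then either $t\in J_{q-1}^-$ or $t=O(\delta_{q-1}^{1/k})$. In both cases (3.14) gives $\|w_q^p(t)\|_2=O(\delta_{q-1}^{\nu/(2k)})$. Interpolation now gives convergence in $C([0,1];H^{\gamma'})$. ∎

## 4. A non-anticipating Lipschitz solution operator

Let $X$ be the set of paths $z\in C^{2\alpha}_{\rm loc}([0,\infty);H\cap H^\alpha)$ with $z(0)=0$. Put
$$|z|_t=\|z\|_{C^\alpha([0,t];H^\alpha)},\qquad\omega(t)=\min(t,1)^\alpha .$$
Then $\|z(t)\|_2\le\omega(t)|z|_t$. Fix $L\ge1$ and a smooth nondecreasing function $M\ge L$ on $[0,\infty)$. Let
$$\mathcal Z_M=\{z\in X:\ |z|_t\le M(t)\text{ for all }t\}.$$

For $u_0\in H$ with $\|u_0\|_2\le L$, define
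$$h(t)=\mathrm e^{\sqrt{Lt}\,\Delta}u_0,\qquad y(t)=\mathrm e^{t\Delta}u_0-\int_0^t\mathrm e^{(t-r)\Delta}\,\mathbb P\operatorname{div}(h\otimes h)\,dr,$$
$$\kappa(t)=\Big(\omega(t)^2+L^{-2}\|h(t)-u_0\|_2^2+L^{-2}\|y(t)-u_0\|_2^2\Big)^{1/2}.$$
Heat kernel bounds give
$$\|\operatorname{div}(h\otimes h)\|_2\le\|h\|_\infty\|\nabla h\|_2\le CL^2(Lt)^{-5/8}\mathrm e^{-\sqrt{Lt}} .$$
Hence the integral in $y$ has $L^2$ norm at most $CL\min(1,Lt)^{3/8}$. Its $H^a$ norm is at most $C_Lt^{3/8-a/2}$ for $0\le a\le1$. This has three consequences.

**(B1)** $\|y\|_2\le CL$ and $\omega\le\kappa\le C$, with absolute constants. The function $\kappa$ is continuous, and $\kappa(0)=0$.

**(B2)** If $u_0\in H^\beta$ with $0<\beta\le1/2$, then $y\in C([0,\infty);H^\beta)$ and $\kappa(t)=O(t^{\min(\alpha,\beta/4)})$.

**(B3)** Regard $h$, $y$, $\kappa$ and $\kappa^{\pm1/2}$ as families indexed by $u_0$, with the $L^2$ distance. Their norms $[\cdot]_{I_n}$ are at most $C_Ln^k$, with $k$ absolute.

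To see (B3), note that on $I_n$ the functions $h,y$ are bounded in $H^1$, and $\partial_th,\partial_ty$ are bounded in $H^{-1}$, by $C_Ln$. The same bounds hold for difference quotients in $u_0$, because $h$ and $y$ are polynomials of degree at most two in $u_0$. Interpolation gives the claim for $h$ and $y$. The chain rule and $\kappa^2\ge1/n$ then give it for the powers of $\kappa$.

Let $\vartheta:[0,\infty)\to(0,1]$ be smooth, nonincreasing, and equal to $1$ on $[0,t_1)$, where $0<t_1\le\infty$. This factor will damp the background flow when the prescribed energy is small. With an absolute constant $C_1$ fixed below, set
$$e_*(t)=\begin{cases}\|u_0\|_2^2+C_1M(t)^2\kappa(t),&t<t_1,\\[2pt] C_1M(t)^2\big(\vartheta(t)/\omega(t)+|\vartheta'(t)|\big),&t\ge t_1.\end{cases}\tag{4.1}$$

**Proposition 7.** Let $\eta$ be positive and continuous. Consider a set of pairs $(u_0,e)$ with nondecreasing pseudometrics $d_t'\ge\|\mathrm Du_0\|_2$. Assume that
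$$\|u_0\|_2\le L,\quad e\in C([0,\infty)),\quad e(0)=\|u_0\|_2^2,\quad e\ge e_*,\quad[e]_{I_n}<\infty\ \text{ for all }n.$$
Then for each pair and each $z\in\mathcal Z_M$ there is $u=\Phi(u_0,e,z)\in C([0,\infty);H)$ with the following properties.

1. $u(0)=u_0$ and $\|u(t)\|_2^2=e(t)$. The function $v=u-\vartheta z$ solves
$$\partial_tv-\Delta v+\mathbb P\operatorname{div}(u\otimes u)+\vartheta'z=0.\tag{4.2}$$
2. The function $w=u-\vartheta(y+z)$ satisfies $\|w\|_2^2\le Ce$ and $\|w\|_1\le\eta$, with $C=C(\alpha)$.
3. There is a locally bounded function $K$ on $[0,\infty)$ such that
$$\|\Phi(u_0,e,z)(t)-\Phi(u_0,e,z')(t)\|_2\le K(t)\,|z-z'|_t.\tag{4.3}$$
For each $t>0$, the map $\Phi(\cdot)(t)$ is Lipschitz for $d_t'+|z-z'|_t$.
4. The functions $u$ are uniformly bounded in each $C(I_n;H^\gamma)$, with $\gamma=\gamma(\alpha)$.

*Proof.* We apply Theorem 5 with $p=(u_0,e,z)$ and $d_t=d_t'+|z-z'|_t$. Take
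$$\bar u=\vartheta(y+z),\qquad g=e-\|\bar u\|_2^2,\qquad s=\vartheta\omega,$$
$$f=\Big(\kappa^{-1/2}(\vartheta^{1/2}h-\bar u),\ \ \kappa^{1/2}(\vartheta^{1/2}h+\bar u),\ \ |\vartheta'|^{1/2},\ \ |\vartheta'|^{1/2}\,\mathcal R(y+z)\Big).$$
Let $\mathsf Q(f)=\frac12(f_1\otimes f_2+f_2\otimes f_1)+f_3f_4$. Then
$$\mathsf Q(f)=\vartheta\,h\otimes h-\bar u\otimes\bar u-\vartheta'\,\mathcal R(y+z).$$
The norms in (3.1) are finite by (B3), since $|\vartheta'|^{1/2}$ is locally $\frac12$-Hölder.

For $t<t_1$ we have $\|h-u_0\|_2+\|\bar u-u_0\|_2\le3M\kappa$, and so
$$\big|\|\bar u\|_2^2-\|u_0\|_2^2\big|+C_*\|f\|_2^2+s\le CM^2\kappa.\tag{4.4}$$
For $t\ge t_1$, (B1) gives
$$\|\bar u\|_2^2+C_*\|f\|_2^2+s\le CM^2\big(\vartheta/\omega+|\vartheta'|\big).$$
Thus (3.1) holds if $C_1$ is large enough.

Let $u=\bar u+w$ be given by Theorem 5. Adding (3.2) to the identity
$$\partial_t(\vartheta y)-\Delta(\vartheta y)=\vartheta'y-\vartheta\,\mathbb P\operatorname{div}(h\otimes h)$$
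gives (4.2). Since $g(t)\to0$ as $t\to0$, (3.3) shows that $u(t)\to u_0$ in $H$. This proves (1), (2) and (4).

When $(u_0,e)$ is fixed, we have
$$\|\mathrm Df(r)\|_2\le C\big(\omega^{-1/2}+|\vartheta'|^{1/2}\big)\,\omega\,|z-z'|_r,\qquad|\mathrm Dg(r)|\le CM\vartheta\,\omega\,|z-z'|_r .$$
So (3.4) yields (4.3). The joint Lipschitz bound at a fixed $t>0$ follows from (3.1) and (3.4). ∎

## 5. The stochastic equation

From now on, $\alpha\le(1-\sigma)/8$ and $m=8/(1-\sigma)$. For a progressively measurable $\mathcal L$-valued process $\Psi$, put
$$Z_\Psi(t)=\int_0^t\mathrm e^{(t-r)\Delta}\Psi(r)\,dW_r .$$
We use the standard factorization estimate [6, §5.3]. If $a,a'\ge0$ and $a+(a'+\sigma)/2+1/m<1/2$, then
$$\mathbf E\|Z_\Psi\|^m_{C^a([0,T];H^{a'})}\le C_T\,\mathbf E\int_0^T\|\Psi\|_{\mathcal L}^m\,dr .$$
The condition holds for $a=2\alpha$ and $a'=\alpha$. So $Z_\Psi\in X$ a.s. whenever the right side is finite for every $T$, and
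$$\mathbf E|Z_\Psi|_t^m\le C_T\int_0^t\mathbf E\|\Psi\|_{\mathcal L}^m\,dr\qquad(t\le T).\tag{5.1}$$

For $z\in X$ define
$$z^t=z(\cdot\wedge t),\qquad\Pi_tz=\frac{z^t}{\max\big(1,\ \sup_{r\le t}|z|_r/M(r)\big)}\in\mathcal Z_M .$$
Radial retraction onto the unit ball of a seminorm is $2$-Lipschitz. Hence
$$|\Pi_tz|_t\le|z|_t,\qquad|\Pi_tz-\Pi_tz'|_t\le2M(t)\,|z-z'|_t .$$
Since $z$ is locally $2\alpha$-Hölder, the map $t\mapsto z^t$ is continuous in the $C^\alpha H^\alpha$ norm. Therefore $t\mapsto\Pi_tz$ and $t\mapsto|z|_t$ are continuous, and $|z|_0=0$.

**Lemma 8.** Assume (L), and let $\vartheta$ be smooth and positive. Let $\Phi:\mathcal Z_M\to C([0,\infty);H)$ satisfy (4.2), (4.3) and $\|\Phi(z)(t)\|_2\le K(t)$, with $K$ deterministic and locally bounded. The map $\Phi$ may also depend measurably on an $\mathcal F_0$-measurable parameter. Then the system
$$u(t)=\Phi(\Pi_tz)(t),\qquad z=Z_\Psi,\qquad\Psi=\vartheta^{-1}G(u)$$
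has an adapted solution, unique on every time interval. The stopping time $\tau=\inf\{t:|z|_t\ge M(t)\}$ is positive. On $[0,\tau]$ we have $u=\Phi(z^\tau)$, and $u$ solves (1.1).

*Proof.* For $z\in X$, the function $\Phi(\Pi_tz)(t)$ is continuous in $t$ and Lipschitz in $z|_{[0,t]}$. The restrictions $z|_{[0,t]}$ lie in a separable subspace of $C^\alpha([0,t];H^\alpha)$. Thus
$$(\mathcal K\Psi)(t)=\vartheta(t)^{-1}G\big(\Phi(\Pi_tZ_\Psi)(t)\big)$$
is a continuous adapted process, with a deterministic bound on each $[0,T]$. By (5.1),
$$\mathbf E\|(\mathcal K\Psi-\mathcal K\Psi')(t)\|_{\mathcal L}^m\le C_T\int_0^t\mathbf E\|\Psi-\Psi'\|_{\mathcal L}^m\,dr .$$
So an iterate of $\mathcal K$ is a contraction on the progressively measurable processes in $L^m(\Omega\times[0,T];\mathcal L)$. This gives existence and uniqueness.

Continuity of $|z|_t$ gives $\tau>0$. For $t\le\tau$ we have $\Pi_tz=z^t$, so (4.3) gives $u(t)=\Phi(z^\tau)(t)$. Finally,
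$$d(\vartheta z)=\big(\Delta(\vartheta z)+\vartheta'z\big)\,dt+G(u)\,dW$$
in the weak sense. Adding (4.2) gives (1.1) on $[0,\tau]$. ∎

We also use the usual gluing at a stopping time $T$, as in [11]. Under $\mathbf P(\cdot\,|\,T<\infty)$, the process $W(T+\cdot)-W(T)$ is a Wiener process for $(\mathcal F_{T+t})$. A solution on $[0,T]$, followed by a solution on this shifted basis with datum $u(T)$, is again an adapted solution.

### Proof of Theorem 1

**Local step.** Take $\alpha=(1-\sigma)/8$, and fix $c\in[C_1,2C_1]$. Put $L=\lfloor\|u_0\|_2\rfloor+1$. We work separately on the countably many $\mathcal F_0$-events on which $L$ is constant.

Apply Proposition 7 to all data in the ball of radius $L$, with
$$M\equiv L,\qquad\vartheta\equiv\eta\equiv1,\qquad e=\|u_0\|_2^2+cL^2\kappa,\qquad d_t'=\|u_0-u_0'\|_2 .$$
Part (3) of that proposition gives measurability in $u_0$. Lemma 8 then gives a solution up to a stopping time $\tau>0$, which we replace by $\tau\wedge1$.

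By (B1), $e\le CL^2$, and so $\|G(u)\|_{\mathcal L}\le C_GL$. Apply (5.1) to $1_A\Psi$ for $A\in\mathcal F_0$, and use Chebyshev's inequality. We obtain constants $C_0,C_2\ge1$, independent of $u_0$ and $c$, such that
$$1+\sup_{t\le\tau}\|u(t)\|_2\le C_0(1+\|u_0\|_2),\qquad\mathbf P(\tau\le t\,|\,\mathcal F_0)\le C_2t\quad(t>0).\tag{5.2}$$

The local solution lies in $C((0,\tau];H^{\gamma_0})$, where $\gamma_0=\gamma(\alpha)$. With the choices above, (B3) shows that $\Lambda_n=O(n^k)$ for an absolute $k$, and (4.4) gives $g\le CL^2\kappa$. If $u_0\in H^\beta$, then (B2) and the last assertion of Theorem 5 give $u\in C([0,\tau];H^{\gamma'})$, with $\gamma'=\gamma'(\sigma,\beta)>0$.

**Iteration.** Repeat the local step and glue. This gives a solution up to the stopping times $0=T_0<T_1<T_2<\dots$. By (5.2), for every $a>0$,
$$\mathbf E\big[\mathrm e^{-a(T_{n+1}-T_n)}\,\big|\,\mathcal F_{T_n}\big]\le C_2/a .$$
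Hence $\mathbf P(T_n\le T\,|\,\mathcal F_0)\le\mathrm e^{aT}(C_2/a)^n$, and $T_n\to\infty$ a.s. Moreover,
$$\sup_{t\le T}\|u(t)\|_2^r\le(1+\|u_0\|_2)^r\sum_{n\ge0}C_0^{r(n+1)}1_{\{T_n\le T\}} .$$
Taking $a=2C_2C_0^r$ gives the moment bound.

Every restart datum $u(T_n)$, $n\ge1$, belongs to $H^{\gamma_0}$, because each step has positive length. All steps after the first are therefore continuous in one fixed space $H^\gamma$, endpoints included. This proves both regularity statements.

**Non-uniqueness.** Since $T_1>0$, almost surely
$$c=\lim_{t\downarrow0}\frac{\|u(t)\|_2^2-\|u(0)\|_2^2}{L^2\kappa(t)} .$$
Both $L$ and $\kappa$ are Borel functions of $u(0)$. Different values of $c$ therefore give mutually singular laws. ∎

### Proof of Theorem 2

We may decrease $\alpha$ so that $\alpha\le(1-\sigma)/8$. In case (a) put $u_0=0$. Let $L=1+\|u_0\|_2$. We choose $M$, then $\vartheta$, then $\eta$.

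**Choice of $M$.** Set
$$c_0=1+\|G(0)\|_{\mathcal L}+L_G\sup_t\|y(t)\|_2 .$$
Suppose that $z=Z_\Psi$, where $\Psi$ is bounded on bounded time intervals and
$$\|\Psi(t)\|_{\mathcal L}\le c_0+L_G|z|_t.\tag{5.3}$$
By (5.1) and Gronwall's lemma, $\mathbf E|z|_n^m\le A_n$, where $A_n$ depends only on $n,c_0,L_G,\alpha,\sigma$. Choose a smooth nondecreasing $M\ge L$ with $\sum_{n\ge1}A_nM(n-1)^{-m}\le\varepsilon$. Then (5.3) implies, for the stopping time of Lemma 8,
$$\mathbf P(\tau<\infty)\le\sum_{n\ge1}\mathbf P\big(|z|_n\ge M(n-1)\big)\le\varepsilon.\tag{5.4}$$

**Choice of $\vartheta$.** In case (c), take $\vartheta\equiv1$ and $t_1=\infty$, and define $e_*$ by (4.1). This function does not depend on $e$.

In case (b), take $t_1=t_0/2$ and $\vartheta(t)=\int_t^\infty\phi$. Here $\phi\ge0$ is smooth, has integral $1$, vanishes on $[0,t_1]$, and satisfies
$$0<\phi(t)\le\mathrm e^{-t}\epsilon(t)\qquad(t\ge t_0)$$
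for a positive nonincreasing function $\epsilon$. On $[t_0,\infty)$, both $\vartheta$ and $|\vartheta'|$ are then at most $\epsilon$. We choose $\epsilon$ so small that $e_*\le e$ on $[t_0,\infty)$.

Next fix a continuous function $\tilde e\ge e_*$ on $[0,t_0]$ that is locally $\alpha$-Hölder on $(0,t_0]$ and equals $e_*$ near both endpoints. Redefine
$$e(t)=\tilde e(t)+\frac t{t_0}\big(e(t_0)-e_*(t_0)\big)\qquad(t<t_0).$$
The pair $(u_0,e)$ now satisfies the hypotheses of Proposition 7.

In case (a), do the same with $t_0=1$ and the shifted energies $e(\cdot-1)$, $e\in\mathcal E$. One function $\vartheta$ serves for all of them. Put $d_t'=0$ if two extended energies agree on $[0,t]$, and $d_t'=1$ otherwise.

**Choice of $\eta$.** Let $C$ be the constant in Proposition 7(2), which does not depend on $\eta$. By (W), there is a positive continuous $\eta$ such that, for $w\in H$,
$$\|w\|_2^2\le Ce(t),\quad\|w\|_1\le\eta(t)\quad\Longrightarrow\quad\|G(w)-G(0)\|_{\mathcal L}\le\vartheta(t).$$
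In case (a), $\eta$ can be chosen uniformly over $\mathcal E$.

Let $\Phi$ be given by Proposition 7. In every case, either $G(0)=0$ or $\vartheta\equiv1$. Hence $u=\Phi(u_0,e,z)=\vartheta(y+z)+w$ satisfies
$$\vartheta^{-1}\|G(u)\|_{\mathcal L}\le\vartheta^{-1}\|G(w)\|_{\mathcal L}+L_G\|y+z\|_2\le c_0+L_G|z|_t.\tag{5.5}$$

**Conclusion in (b) and (c).** Apply Lemma 8. Since $|\Pi_tz|_t\le|z|_t$, inequality (5.5) gives (5.3), and hence (5.4). On $[0,\tau]$ the solution has energy $e$. On $\{\tau<\infty\}$, continue it by Theorem 1.

**Conclusion in (a).** Apply Lemma 8 with $\vartheta(\cdot+1)$ and
$$\tilde\Phi(z)(t)=\Phi\big(0,e,\hat z\big)(t+1),\qquad\hat z(t)=z\big((t-1)_+\big),$$
where $e$ denotes the shifted and extended energy. This is allowed because $|\hat z|_{t+1}=|z|_t$ and $M$ is nondecreasing. The energy identity and (5.4) follow as before.

By (4.3), $\tilde\Phi(z)(0)$ does not depend on $z$, so the initial value is deterministic. Proposition 7(4) gives continuity in $H^\gamma$ on $[0,\tau]$ and the deterministic bounds. Theorem 1 continues the solution after $\tau$, with a possibly smaller $\gamma$.

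If two energies in $\mathcal E$ agree on $[0,t]$, their extensions have $d_{t+1}'=0$. By Proposition 7(3), the two maps $\tilde\Phi$ agree on $[0,t]$. Uniqueness in Lemma 8 then gives the consistency statement. ∎

### Proof of Proposition 3

(i) Fix a smooth $\varphi\in H$, and let $Y_t=\langle u(t)\cdot\varphi\rangle$. Then $dY=D\,dt+Y\,dW$, where $|Y|$ and $|D|$ are bounded on $[0,T]$ by a constant $K'$. For $n\ge1$ put
$$x(t)=\mathbf E\big[\operatorname{sgn}(Y_0)\,Y_t\,\mathrm e^{nW_t-n^2t/2}\big].$$
Then $|x|\le K'$, and Itô's formula gives $x'\ge nx-K'$. Therefore
$$\mathbf E|Y_0|=x(0)\le K'/n+K'\mathrm e^{-nT}.$$
Letting $n\to\infty$ gives $Y_0=0$ a.s. Since $\varphi$ is arbitrary, $u(0)=0$ a.s.

(ii) Equation (1.1) and the embedding $L^1\subset H^{-2}$ give $u\in C^{1/3}([0,T];H^{-3})$ a.s. Interpolation with $C([0,T];H^\gamma)$ shows that $u$ is Hölder continuous in $L^2$. Hence its energy is Hölder continuous. ∎
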